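# A Linear-Size Quantum Circuit to Generate Eigenstates of $SU(d)$ Representations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Many quantum algorithms must start from a state with a prescribed global symmetry, such as a state of $n$ spins with definite total angular momentum. These states usually entangle every particle with the others, so preparing them takes at least of order $n$ gates. We show that order $n$ gates also suffice, for every Schur basis state of $n$ qudits of fixed dimension $d$, even when the allowed error is far smaller than $1/\mathrm{poly}(n)$.

Our circuits are unitary and consist of Hadamard, $T$ and $C_{NOT}$ gates, acting on arbitrary qubits and pairs of qubits. Every gate is counted. A circuit implements an isometry $V$ with error $\varepsilon$ if it takes each unit vector $\psi$ in the domain to within $\varepsilon$ of $V\psi$, with the ancillas returned to $|0\rangle$. Constants may depend on $d$, logarithms are to base 2, and
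$$\Lambda=\log(n/\varepsilon),\qquad n\ge2,\quad 0<\varepsilon<1/10 .$$

We use three standard facts. A Boolean circuit can be evaluated reversibly and exactly with constant overhead in size. A control can be added to a circuit exactly with constant overhead [14]. A one-qubit phase gate can be approximated to error $\delta$ with $\mathrm{poly}(\log(1/\delta))$ gates [15].

### 1.1 Schur transform

Schur–Weyl duality gives $(\mathbb C^d)^{\otimes n}$ an orthonormal basis $|\lambda,q,p\rangle$, labelled as follows.

- $\lambda$ is a Young diagram with $n$ boxes and at most $d$ rows.
- $q$ is a Gelfand–Tsetlin (GT) pattern, on which $SU(d)$ acts by the standard GT matrices.
- $p=(p_1,\dots,p_n)$ lists the rows in which the boxes are added. The group $S_n$ acts on it by Young's orthogonal form.

This fixes the basis up to one phase for each $\lambda$, which we leave free. The Schur transform $U_{sch}$ takes each basis state to its label, and $U_{sch}^{-1}$ generates the state from the label.

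Bacon, Chuang and Harrow [2] built $U_{sch}$ by coupling one qudit at a time. Sainadh [1] worked out the inverse circuit for $SU(2)$ and $SU(3)$, with $O(n\log n)$ arithmetic gates and $O(n)$ controlled rotations. Once the rotations are compiled, this approach costs $n\,\mathrm{poly}(\Lambda)$ gates. Later work improved the dependence on $d$ [3]. Prakash, Sureshbabu, Buts and Chakrabarti [4] recently reduced the depth for qubits to $\mathrm{poly}(\Lambda)$, still with $n\,\mathrm{poly}(\Lambda)$ gates. To our knowledge, this is the best published gate count for every fixed $d$.

Compilation with constant overhead [6] does not remove the extra factor, because these circuits already spend a superlinear number of gates on arithmetic.

### 1.2 Central idea

**Theorem 1.** *For every fixed $d\ge2$ there is a constant $c$ such that $U_{sch}$ and $U_{sch}^{-1}$ can be implemented with error $\varepsilon$ using*
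$$O\big(n+\log^c(1/\varepsilon)\big)\ \text{gates and depth}\ O(\Lambda^c).$$

Thus a single circuit with $O(n)$ gates generates every state $|\lambda,q,p\rangle$, and every superposition of them, with error as small as $2^{-n^{1/c}}$. This size is optimal up to a constant factor (Section 3.5). The same bound follows for preparing Dicke states and for measuring total spin coherently.

The construction has three steps.

1. The transform is written as two binary trees of gates. A gate responsible for $\ell$ qudits acts on $O(\log\ell)$ qubits. If it cost only $\mathrm{poly}(\log\ell)$, the total would be $O(n)$.
2. Each gate near the leaves is replaced by a crude version of that cost. The difference is restored exactly by a diagonal gate whose phases are very small.
3. A small phase is converted into a large phase that is needed only with small probability. The few registers that need it are routed to a smaller array, and the process is repeated there.

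The tree of couplings followed by recouplings was used for qubits in [4]. The quantum Howe transform, which is our main external tool, is due to Schmidhuber and Harrow [5], as is the device of moving a vector to highest weight while recording its label. Step 2 uses linear combinations of unitaries and oblivious amplitude amplification [7]. Control qubits that are rarely excited were exploited in [8], and routing through expanders follows [9–11]. Our contribution is to remove the cost of precision and the cost of reading the running representation label together, at all scales.

Chapter 2 illustrates the difficulty for $SU(2)$ and $SU(3)$. Chapter 3 gives the algorithm and its complexity for all $d$. Appendix A contains the representation theory, Appendix B the classical subroutines, and Appendix C the circuit for small phases.

## 2. $SU(2)$ and $SU(3)$

Suppose that the first few qubits have total spin $j$, and put $g=2j=\lambda_1-\lambda_2$. Two more qubits can leave the spin unchanged along two paths. We write $|12\rangle$ for adding a box to row 1 and then to row 2, and $|21\rangle$ for the opposite order. By Young's orthogonal form, the combinations in which the two new qubits form a triplet and a singlet are
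$$\sqrt{\tfrac{g}{2g+2}}\,|12\rangle+\sqrt{\tfrac{g+2}{2g+2}}\,|21\rangle,\qquad \sqrt{\tfrac{g+2}{2g+2}}\,|12\rangle-\sqrt{\tfrac{g}{2g+2}}\,|21\rangle. \tag{2.1}$$
As $g\to\infty$, these become the familiar triplet and singlet of two spins. Ordinary coupling of spins is therefore a limiting case of recoupling of paths, and one family of gates will serve for both.

The lowest layer of our circuit contains about $n/2$ rotations of the form (2.1). Each depends on a running sum $g$ of up to $\log n$ bits, and a direct implementation needs its angle to about $\Lambda$ bits. Yet we can afford only a constant number of gates per rotation.

What helps is that (2.1) differs from its limit by $O(1/g)$. Replacing $g$ by $\min(g,t)$ causes an error $O(1/t)$, so the more bits a correction has to read, the smaller it is.

For $SU(3)$, the role of $g$ is played by the pair $(P,Q)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$. One member can be large while the other is small, so we cap each separately. The next chapter treats all $d$ in this way.

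## 3. $SU(d)$

### 3.1 Computational basis and Schur basis

An *array* is a $d\times s$ matrix $B$ of non-negative integers, and $|B|$ is the sum of its entries. Read as occupation numbers, arrays form an orthonormal basis of the Fock space $\mathcal F_s$ of $ds$ bosonic modes. The group $U(d)$ mixes the rows and $U(s)$ mixes the columns. Howe duality states that
$$\mathcal F_s\cong\bigoplus_{\lambda}V_\lambda^{(d)}\otimes V_\lambda^{(s)},$$
where $\lambda$ has at most $\min(d,s)$ rows. Let $\mathrm{How}_s$ be the change of basis from occupation numbers to the standard orthonormal GT bases [13] of the two factors.

**Howe transform** ([5], Theorem 3.1). *On the states with at most $b$ bosons, $\mathrm{How}_s$ can be implemented with error $\delta$ using $\mathrm{poly}(d,s,\log b,\log(1/\delta))$ gates. The circuit can be generated classically in time of the same form.*

Arrays also describe paths of Young diagrams. Given a diagram $\alpha$ with at most $d$ rows, put $\nu^0=\alpha$, and obtain $\nu^c$ by adding column $c$ of $B$ to $\nu^{c-1}$. Call $B$ *admissible* if $\nu^c_{i+1}\le\nu_i^{c-1}$ for all $c$ and all $i<d$. This condition depends on $\alpha$ only through its *gap vector* $g=(\alpha_i-\alpha_{i+1})_{i<d}$. A GT pattern of $V_\lambda^{(s)}$ is the same thing as an array admissible for $\alpha=0$ with row sums $\lambda$. We store the second label of $\mathrm{How}_s$ in this form.

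On the span of the admissible arrays, define an action $\pi_g$ of $U(s)$ as follows. The weights are the column sums. The raising operator $E_c$ is the sum over $i$ of the moves that transfer one unit in row $i$ from column $c+1$ to column $c$. If these columns are $u'$ and $u$ respectively, the move has coefficient $a\ge0$, where
$$a^2=u'_i(u_i+1)\prod_{j\ne i}\Big(1+\frac{u'_j}{D_j}\Big)\Big(1-\frac{u_j}{D_j-1}\Big),\qquad D_j=\nu^c_j-\nu^c_i+i-j. \tag{3.1}$$
Moves that leave the admissible set have coefficient zero. The lowering operator is $E_c^\dagger$. Allowing all arrays and omitting the product gives the usual action on $\mathcal F_s$, which we call $\pi_\infty$.

Appendix A derives three properties.

**(P1)** Each $\pi_g$ is a unitary representation that preserves row sums, and its irreducible constituents have at most $d$ rows. The action on the second label of $\mathrm{How}_s$ is $\pi_0$. The subgroup mixing a run of consecutive columns changes only those columns. It acts on them by $\pi_{g'}$, where $g'$ is the gap vector of the diagram reached just before the run.

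**(P2)** Inserting an empty column commutes with the Howe transform, up to a phase depending only on $\lambda$.

**(P3)** On admissible arrays with all column sums equal to 1, permutation matrices act by Young's orthogonal form.

By (P3), $U_{sch}$ is the restriction of $\mathrm{How}_n$ to one boson per column. In its output, column $c$ is the unit vector in row $p_c$.

### 3.2 The merging gate

Fix a power of two $\ell\ge2$. Consider a register of $k=O(\log\ell)$ qubits, with $k\ge\max(2,\log\ell)$, holding a $d\times2d$ array and a label. The label is either a blank $\varnothing$ or a GT pattern $r$ of $U(2d)$ whose top row $\mu$ has at most $d$ parts and at most $\ell$ boxes. Write $\bar r$ for the highest-weight pattern with the same top row.

For patterns $r,r'$ with top row $\mu$, the operators
$$e_{r'r}=\dim V_\mu^{(2d)}\int_{U(2d)}\overline{\langle r'|U|r\rangle}\;\pi_g(U)\,dU \tag{3.2}$$
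act as $|r'\rangle\langle r|$ on every copy of $V_\mu^{(2d)}$, and as zero on other constituents. Extend them by zero to arrays that are inadmissible or have $|B|>\ell$. The *merging gate* is
$$G_g=I+\sum_r\Big(e_{\bar rr}\otimes|r\rangle\langle\varnothing|+e_{r\bar r}\otimes|\varnothing\rangle\langle r|-e_{rr}\otimes|\varnothing\rangle\langle\varnothing|-e_{\bar r\bar r}\otimes|r\rangle\langle r|\Big).$$
In each irreducible constituent it exchanges $|r\rangle|\varnothing\rangle$ with $|\bar r\rangle|r\rangle$. It is therefore unitary and equal to its own inverse, and it preserves row sums.

Suppose the label is blank and the array is admissible with $|B|\le\ell$. Then the output array has a weight $\mu$ with at most $d$ parts, so its last $d$ columns are empty. The gate thus turns $2d$ columns into $d$ columns and a short label.

Let $[g]_t$ be the vector with entries $\min(g_i,t)$, and put $[\infty]_t=(t,\dots,t)$.

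**Lemma 2.** *There is an integer constant $c_0$ such that the following hold for $t\ge4\ell$.*

*(a) $\|G_g-G_{[g]_t}\|\le\ell^{c_0}/t$ for every gap vector $g$, and for $g=\infty$.*

*(b) If the entries of $g$ are at most $t$, the matrix $G_g$ can be computed to $b$ bits in time $\mathrm{poly}(\ell,\log t,b)$.*

*(c) Controlled on a register holding such a $g$, the gate $G_g$ can be implemented with error $\delta$ using $\mathrm{poly}(\log(t/\delta))$ gates.*

The proof is in Appendix A.2.

### 3.3 Algorithm for $U_{sch}$

Put $J=\lceil\log n\rceil$.

- **Input:** Write each qudit as one boson in the first column of a $d\times d$ array. Append empty arrays to make $2^J$ in all.
- **Processing:**
  - For $j=1,\dots,J$, pair neighbouring arrays, attach blank labels, apply $G_\infty$ with $\ell=2^j$ to every pair, and drop the empty columns. Call this layer $\mathcal M_j^\infty$.
  - Apply $\mathrm{How}_d$ to the single remaining array. Set aside $\lambda$ and $q$, and keep the second label as an array.
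  - For $j=J,\dots,1$, undo $\mathcal M_j^0$. This layer is defined like $\mathcal M_j^\infty$, except that the $v$-th pair receives $G_{g_v}$, where $g_v$ is the gap vector of the total row sums of all arrays to its left.
- **Output:** The first $n$ arrays hold the unit vectors in rows $p_1,\dots,p_n$, and all labels are blank.

To verify this, note that the Howe transform of the whole row of arrays intertwines $\pi_\infty$ with $I\otimes\pi_0$. By (3.2) and (P1), it carries $G_\infty$ on the $v$-th pair to $G_{g_v}$ on that pair. Together with (P2), this gives
$$\mathrm{How}\circ\mathcal M_j^\infty=(I\otimes\mathcal M_j^0)\circ\mathrm{How}$$
up to a phase depending only on $\lambda$. Iterating, and using (P2) and (P3) at the leaves, we obtain
$$\mathrm{How}_d\,\mathcal M_J^\infty\cdots\mathcal M_1^\infty=(I\otimes\mathcal M_J^0\cdots\mathcal M_1^0)\,U_{sch}$$
up to such a phase. Every layer is an isometry. It is undone on its range by restoring the empty columns and applying the same gates again. Hence the algorithm implements $U_{sch}$, and running it backwards generates the eigenstates.

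### 3.4 Efficient quantum circuit for a layer

Consider a layer with $N=2^J/\ell$ registers. Let $\Delta_v$ be the vector of row sums in register $v$. We copy these vectors at the start and erase the copies at the end, which is possible because the layer preserves them. Let $g_v$ be the gap vector of
$$\alpha_0+\Delta_1+\dots+\Delta_{v-1}.$$

For $\mathcal M_j^0$ we take $\alpha_0=0$. For $\mathcal M_j^\infty$ we take $\alpha_0$ with all gaps equal to $n+\lceil16(2n)^{c_0+1}/\varepsilon\rceil$. By Lemma 2(a), replacing $G_\infty$ by $G_{g_v}$ in all these layers costs a total error of at most $\varepsilon/8$.

In both cases, the task is to apply $\prod_vG_{g_v}$, where the $g_v$ have $O(\Lambda)$ bits. We allow error $\varepsilon/(4J+2)$ per layer. Fix an integer $L$, with $\Lambda\le L=O(\Lambda)$, such that $3\cdot2^{-L}$ is below this allowance.

**Direct circuit.** Computing all prefix sums and using Lemma 2(c) costs $O(N\Lambda^{c_1})$ gates for a constant $c_1$. We use this circuit when $\ell\ge\Lambda^{c_1}$.

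For smaller $\ell$ we need a result on small phases. Fix $\omega\ge3$. A function with values on the unit circle has *cost* $\kappa\ge1$ if, for every $b\ge1$, a Boolean circuit of size $\kappa b^\omega$ computes it to within $2^{-b}$. A *block of height $h$* is an aligned interval of $2^h$ consecutive sites.

**Proposition 3.** *For every $\omega\ge3$ there is an integer $C$ with the following property. Let $N\le2^L$ be a power of two, with $L\ge2$, and let $H$ be an integer with $L^C\le2^H\le N$. Let every block of height $h\le H$ carry a register of $w_h\ge1$ bits, making $S$ bits in all.*

*For $1\le h\le H$, let $z_h$ be a function of the registers of a height-$h$ block and its sub-blocks. Suppose that $z_h$ has cost at most $A2^{\omega h}$, and that $|z_h-1|\le2^{-Ch}$ on all inputs.*

*Then the diagonal gate that multiplies by $z_h$ for every block of every height $h\ge1$ can be implemented with error $2^{-L}$, using $O(S)+2^{O(H)}$ gates and depth $2^{O(H)}$. The implied constants depend only on $\omega$ and $A$.*

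This is proved in Appendix C. The exponent $\omega$ will be fixed below, and it determines $C$. Put
$$C_1=2(C+c_0+4),\qquad H=\max(k+1,\lceil C\log L\rceil),$$
$$t_h=2^{C_1h}\quad(h<H),\qquad t_H=\infty .$$
Since $\ell<\Lambda^{c_1}$, we have $2^H=\mathrm{poly}(\Lambda)$. If $N<2^H$, the direct circuit costs only $\mathrm{poly}(\Lambda)$, so assume $N\ge2^H$.

**Headers.** Give each block of height $h$, for $k\le h\le H$, a *header* containing the gap vector at its first site, capped at $2t_h$. Within the block each gap changes by at most $\ell2^h\le t_h$. The header and the block's own $\Delta$'s therefore determine $[g_v]_{t_h}$ at every site of the block.

To compute the headers, add the $\Delta$'s from the leaves upwards, take exact prefix sums at height $H$, and descend. A header determines those of the two halves because $t_h\ge2t_{h-1}$. Continuing the descent with $O(k)$-bit numbers gives every site its value $[g_v]_{t_k}$. The number of gates and of header bits is
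$$\sum_hN2^{-h}\,O(k+h)+N2^{-H}\,O(\Lambda)=O(Nk).$$

**Crude gate.** Apply Lemma 2(c) with $t=t_k$ and $\delta=1/t_k$, running the circuit on a temporary copy of $[g_v]_{t_k}$. This takes $\mathrm{poly}(k)$ gates. Let $A_v$ be the exact $2^k\times2^k$ block of this circuit in which its workspace starts and ends in $|0\rangle$. By Lemma 2(a),
$$\|G_{g_v}-A_v\|\le(\ell^{c_0}+1)/t_k. \tag{3.3}$$
The entries of $A_v$ lie in $\mathbb Z[i,1/\sqrt2]$ and have exact descriptions of $\mathrm{poly}(k)$ bits. They depend only on $[g_v]_{t_k}$, so they form one table of size $2^{O(k)}$. All sites can consult this table at a total cost of $(N+2^{O(k)})\,\mathrm{poly}(k)$ gates (Appendix B.1).

**Exact correction.** At each site introduce a $k$-qubit ancilla $y$ and three ancilla qubits $a_0,a_1,a_2$. Let $x$ be the basis state of the main register. Let $s$ be the real part, if $a_2=0$, or the imaginary part, if $a_2=1$, of
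$$2^{k+1}\,\langle x\oplus y|(G_g-A_v)|x\rangle .$$
Clip $s$ to the interval $[-\theta,\theta]$, where $\theta=2^{k+1}(\ell^{c_0}+1)/t_k\le\frac12$. By (3.3), clipping has no effect when $g=g_v$. Define
$$Z_v(g)=\begin{cases}1,&a_0=0,\\ \sqrt{1-s^2}+i(-1)^{a_1}s,&a_0=1.\end{cases}$$

The unitary $W_v$ consists of four steps.

1. Apply Hadamard gates to $y,a_0,a_1,a_2$.
2. If $a_0=0$, run the crude gate.
3. If $a_0=1$, multiply by $i^{a_2-1}(-1)^{a_1}Z_v(g_v)$ and then replace $x$ by $x\oplus y$.
4. Repeat the Hadamard gates.

The average of the multiplier in step 3 over $a_1$ and $a_2$ is $2^k\langle x\oplus y|(G_{g_v}-A_v)|x\rangle$. Averaging over $y$ then gives the operator $G_{g_v}-A_v$. If $\Pi$ projects the ancillas and workspace of the site onto $|0\rangle$, it follows that
$$\Pi W_v\Pi=\tfrac12A_v+\tfrac12(G_{g_v}-A_v)=\tfrac12G_{g_v}.$$

Put $R=I-2\Pi$ and $Y=\Pi W_v\Pi$. Expanding the reflections gives the identity of [7],
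$$-\Pi\,W_vRW_v^\dagger RW_v\,\Pi=3Y-4YY^\dagger Y=G_{g_v}. \tag{3.4}$$
Since $G_{g_v}$ is unitary, the ancillas return exactly to $|0\rangle$. We run (3.4) at all sites in parallel. Every operation in it is exact and costs $\mathrm{poly}(k)$ per site, except for three uses of the diagonal gate $\prod_vZ_v(g_v)$ or its inverse.

**The diagonal gate.** Look up the required entry of $A_v$ at each site. The register of site $v$ now consists of this entry together with $x,y,a_0,a_1,a_2$ and $\Delta_v$. For a block $I$ of height $h$, set
$$z_k=\prod_{v\in I}Z_v([g_v]_{t_k}),\qquad z_h=\prod_{v\in I}\frac{Z_v([g_v]_{t_h})}{Z_v([g_v]_{t_{h-1}})}\quad(k<h\le H),$$
and set $z_h=1$ for $h<k$. The product over all blocks telescopes to $\prod_vZ_v(g_v)$.

Each $z_h$ is computed from the block's header and sites. On register contents that never arise, negative gaps are replaced by zero, so that the following bounds hold on all inputs.

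By Lemma 2(b), $z_h$ can be computed to $b$ bits in time polynomial in $2^h$ and $b$. Here we use $k\le h$ and, for the top header, $\Lambda\le2^H$. The constant $C_1$ enters only through the lengths of the capped gaps and the table entries. It therefore affects the constant factor of this polynomial but not its degree. We fix $\omega$ from that degree, so there is no circularity in the choice of constants.

For $|s|\le\frac12$, the value $Z_v$ is 2-Lipschitz in $s$. Hence $|z_k-1|\le2^{k+1}\theta$. For $h>k$, Lemma 2(a) gives $|z_h-1|\le2^{h+k+2}\ell^{c_0}/t_{h-1}$. In both cases, since $h\ge2$,
$$|z_h-1|\le2^{(c_0+4)h-C_1(h-1)}\le2^{-Ch}.$$
Proposition 3 now applies with $S=N\,\mathrm{poly}(k)$. After each use we erase the table entries, and at the end we erase the headers. The whole layer costs
$$N\,\mathrm{poly}(\log\ell)+\mathrm{poly}(\Lambda) \tag{3.5}$$
gates, has depth $\mathrm{poly}(\Lambda)$, and has error at most $3\cdot2^{-L}$.

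### 3.5 Complexity analysis

- ***Time:*** The layers with $\ell\ge\Lambda^{c_1}$ cost $\sum_\ell O(n\Lambda^{c_1}/\ell)=O(n)$, since $\ell$ runs over powers of two. By (3.5), the other layers cost
$$O(n)\sum_{j\ge1}\frac{\mathrm{poly}(j)}{2^j}+\mathrm{poly}(\Lambda)=O(n)+\mathrm{poly}(\Lambda).$$
The Howe transform at the root costs $\mathrm{poly}(\Lambda)$, and encoding at the leaves costs $O(n)$. Finally, $\Lambda^c=O(n+\log^c(1/\varepsilon))$.
- ***Depth:*** There are $O(\log n)$ layers, each of depth $\mathrm{poly}(\Lambda)$.
- ***Error:*** The $2J$ layers and the root contribute at most $\varepsilon/(4J+2)$ each. With the earlier $\varepsilon/8$, the total is below $\varepsilon$. The reversed circuit implements $U_{sch}^{-1}$ with the same error.

This proves Theorem 1.

- ***Space:*** The number of qubits is also $O(n+\log^c(1/\varepsilon))$. The sequential circuits of [1, 2] use fewer ancillas.
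- ***Classical preprocessing:*** The tables can be found by simulating the crude gates in time $2^{\mathrm{poly}(\log\Lambda)}$. The rest of the construction takes time $\mathrm{poly}(n,\Lambda)$. In particular, the circuit is generated in polynomial time for $\varepsilon\ge2^{-\mathrm{polylog}\,n}$.
- ***Optimality:*** Take the symmetric state with $\lfloor n/2\rfloor$ qudits in one level and the rest in another. Every one-qudit marginal has largest eigenvalue at most $2/3$. No qudit of a state within distance $1/10$ can then be pure, so each must meet a two-qubit gate. At least $n/2$ gates are needed, even if arbitrary two-qubit gates are allowed.

The result is asymptotic. Its constants are large, and we make no claim about practical sizes or about $d$ growing with $n$.

## Appendix A. Young Diagrams and Gelfand–Tsetlin Coefficients

### A.1 Properties (P1)–(P3)

Put $l^c_j=\nu^c_j-j+1$ and $x=l^c_i$. In the orthonormal GT basis [13], $E_c$ adds a box to row $i$ of $\nu^c$ with a non-negative coefficient whose square is
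$$-\frac{\prod_{j\le c+1}(l_j^{c+1}-x)\ \prod_{j\le c-1}(l_j^{c-1}-x-1)}{\prod_{j\le c,\ j\ne i}(l_j^c-x)(l_j^c-x-1)} .$$
A zero part contributes factors $1-j-x$ or $-j-x$, and these cancel between numerator and denominator. For diagrams with at most $d$ rows, all three products may therefore be taken over $j\le d$, padding with zeros when $c\le d$.

The factors with $j=i$, together with the sign, give $u'_i(u_i+1)$. Every other $j$ gives
$$\frac{(D_j+u'_j)(D_j-1-u_j)}{D_j(D_j-1)} .$$
This is (3.1). The denominator can vanish only when the move fails to produce a Young diagram.

**(P1).** Formula (3.1) involves only two adjacent columns and the gaps of $\nu^c$. This proves the statements about $\pi_0$, row sums and runs of columns.

For general $\alpha$, take the spaces $V_\beta^{(d+s)}$, with $\beta$ having at most $d$ rows. Fix the first $d$ rows of the pattern to be the highest-weight pattern of $\alpha$. The subgroup $U(s)$ on the last $s$ coordinates preserves the resulting subspace and acts on it by $\pi_g$. By Howe duality, this representation embeds in $\mathcal F_{d+s}=\mathcal F_d\otimes\mathcal F_s$, with $U(s)$ acting on the second factor. Its constituents therefore have at most $d$ rows.

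**(P2).** Inserting an empty column at position $c$ is a bijection onto the admissible arrays whose column $c$ is empty. We check that it intertwines the generators of the remaining columns.

By (3.1), only the generator that crosses the new column needs attention. It is $[E_{c-1},E_c]$, and it acts as $E_{c-1}E_c$ because column $c$ is empty. On columns $(u,0,u')$, the squared coefficients of the two successive moves in row $i$ are
$$u'_i\prod_{j\ne i}\Big(1+\frac{u'_j}{D_j}\Big)\qquad\text{and}\qquad(u_i+1)\prod_{j\ne i}\Big(1-\frac{u_j}{D_j-1}\Big),$$
with the same $D_j$. Their product is (3.1), and the intermediate array is admissible whenever the final one is.

Insertion is thus an intertwiner both before and after the Howe transform. The decomposition of $\mathcal F_s$ under $U(d)\times U(s)$ is multiplicity-free, so Schur's lemma gives (P2).

**(P3).** When columns $c$ and $c+1$ each have sum 1, their transposition acts as $E_cE_c^\dagger-I$. Suppose their boxes lie in rows $i\ne j$, in that order. By (3.1), this state is reached from the array with both boxes in column $c+1$ with squared coefficient $1+1/D_j$. Here $D_j$ is the axial distance between the boxes. The opposite order has squared coefficient $1-1/D_j$.

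The transposition therefore has diagonal entries $\pm1/D_j$ and off-diagonal entry $\sqrt{1-D_j^{-2}}$. Two boxes in one row give $+1$, and two in one column give $-1$. This is Young's orthogonal form.

### A.2 Proof of Lemma 2

**(a)** A gap of at least $\ell$ imposes no admissibility condition on arrays with $|B|\le\ell$. So $g$ and $[g]_t$ have the same admissible arrays in this range.

Compare the factors of (3.1). If no capped gap lies between rows $i$ and $j$, the two factors for $j$ agree. Otherwise $|D_j|$ and $|D_j-1|$ are at least $t-\ell$ in both cases, and both factors are $1+O(\ell/t)$ and bounded away from zero. Every coefficient is at most $\|E_c\|\le\ell$, and each row and column of $E_c$ has at most $d$ nonzero entries. The two versions of $E_c$ therefore differ by $O(\ell^2/t)$ in norm.

Every $U\in U(2d)$ is a product of $O(d^2)$ diagonal matrices and rotations $\exp\big(\varphi(E_c-E_c^\dagger)\big)$ with $|\varphi|\le\pi$. Diagonal matrices act identically in the two representations. Hence
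$$\|\pi_g(U)-\pi_{[g]_t}(U)\|=O(\ell^2/t).$$
The dimensions in (3.2) and the number of terms in $G_g$ are polynomial in $\ell$, which proves (a).

**(b)** The Capelli elements of $\mathfrak{gl}_1,\dots,\mathfrak{gl}_{2d}$ are fixed polynomials in the generators [13]. Their eigenvalues on a pattern $r$ are integers of size $\mathrm{poly}(\ell)$ and determine $r$. Thus $e_{rr}$ is a product of Lagrange interpolation polynomials in these elements.

If $r\ne\bar r$, some $E_c$ has a nonzero coefficient $a$ from $r$ to a higher pattern $r'$. Then $e_{r'r}=a^{-1}e_{r'r'}E_ce_{rr}$, where $a^2$ is a ratio of integers of size $\mathrm{poly}(\ell)$. After $O(\ell)$ such steps we reach $\bar r$.

All the required operators are therefore products of $\mathrm{poly}(\ell)$ matrices of dimension and norm $\mathrm{poly}(\ell)$, built from (3.1). Working with $b+\mathrm{poly}(\ell)$ bits suffices.

**(c)** To implement $G_\infty$ on arrays with $|B|\le\ell$, apply $\mathrm{How}_{2d}$, exchange $(r,\varnothing)$ with $(\bar r,r)$ by reversible arithmetic, and undo $\mathrm{How}_{2d}$.

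For finite $g$, test whether $B$ is admissible with $|B|\le\ell$, and do nothing if it is not. Otherwise take $\alpha$ with gap vector $g$ and $\alpha_d=0$. Reversibly convert $B$ into the pattern of $V_\beta^{(3d)}$ described under (P1), and adjoin the highest-weight pattern of $V_\beta^{(d)}$. Apply $\mathrm{How}_{3d}^{-1}$, then $G_\infty$ on the last $2d$ columns and the label, and then $\mathrm{How}_{3d}$.

By (3.2) and (P1), this acts as $G_g$ on $B$ and preserves all the added data. These can therefore be erased, along with the test bit. Only $O(t)$ bosons occur, so the Howe transform gives the stated cost. ∎

## Appendix B. Quantum Circuits for Table Lookup and Routing

The circuits in this appendix are classical and are run reversibly. Distributing copies of a bit by a tree of $C_{NOT}$ gates keeps the size linear and adds at most a logarithmic factor to the depth.

### B.1 Table lookup

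Suppose $N$ sites each want an entry from a table with $k'$-bit addresses and $w$-bit entries. Divide the sites into groups of $2^{k'}$. Sort each group together with a copy of the table, using Batcher's network [16], so that each entry precedes the requests for its address. A segmented prefix scan hands each request its entry, and the sorting is then undone. The size is $(N+2^{k'})\,\mathrm{poly}(k',w)$ and the depth is $\mathrm{poly}(k',w)$.

### B.2 Nested routing

We use the explicit lossless expanders of [12]. There are constants $D_0$ and $0<\gamma<1$ with the following property. For every power of two $M\ge2$, there is a bipartite graph with $M$ left vertices of degree $D_0$ and $M/2$ right vertices, in which every left set $X$ with $|X|\le\frac43\gamma M$ has at least $\frac{15}{16}D_0|X|$ neighbours.

Call a right vertex *private* for $X$ if it receives exactly one edge from $X$. Counting edges shows that at least $\frac78D_0|X|$ vertices are private. The set $X^*$ of members of $X$ with no private neighbour therefore satisfies $|X^*|\le|X|/8$.

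Matching by repeated local rounds goes back to Pippenger [9]. We need many matchings that agree with one another, so that a large block is moved in one piece.

**Lemma 4.** *Let each node $I$ of a complete binary tree with $R$ leaves carry a set $P_I$ of at most $\gamma M$ left vertices. Suppose that $P_I\subseteq P_{I'}$ whenever $I'$ is a child of $I$. A circuit of size $O(RM+M\log M)$ and depth $\mathrm{polylog}(RM)$ computes injections $\sigma_I$ from $P_I$ to the right vertices, along edges, such that $\sigma_{I'}$ extends $\sigma_I$ for every child $I'$.*

*Proof.* Put $X_I=P_I$ at the leaves. At a node with children $I',I''$, put
$$X_I=P_I\cup X_{I'}^*\cup X_{I''}^* .$$
By induction, $|X_I|\le\gamma M+\frac28\cdot\frac43\gamma M=\frac43\gamma M$.

At the root, assign a private neighbour to every vertex of $X\setminus X^*$, replace $X$ by $X^*$, and repeat. After $O(\log M)$ rounds this gives an injection $\tau_{\mathrm{root}}$ on $X_{\mathrm{root}}$.

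Now descend. For a child $I'$ of $I$, the set $P_I\cup X_{I'}^*$ lies in both $X_I$ and $X_{I'}$. On this set, let $\tau_{I'}$ agree with $\tau_I$. Every other vertex of $X_{I'}$ has a private neighbour for $X_{I'}$, and we assign it the first one. No other member of $X_{I'}$ is adjacent to that neighbour, so $\tau_{I'}$ is injective.

Let $\sigma_I$ be the restriction of $\tau_I$ to $P_I$. Sets are stored as indicator vectors, and assignments as choices among $D_0$ edges. Each tree node and each round then costs $O(M)$ gates. ∎

## Appendix C. Small Phases

### C.1 Making the expensive part of a phase rare

Let $z(x)$ have cost $\kappa$, and let $m\ge5$. Introduce an $m$-qubit ancilla $u$ in the uniform superposition $|+\rangle$. We say that it is *flagged* when $u<4$.

**Lemma 5.** *There is a diagonal unitary $F(x,u)$ with the following properties.*

1. *With $R=I-2|+\rangle\langle+|$, we have $-FRF^\dagger RF\,|x\rangle|+\rangle=z(x)|x\rangle|+\rangle$.*
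2. *At each of the three uses of $F$ or $F^\dagger$, the probability of a flag is at most $100\cdot2^{-m}$.*
3. *The flagged values of $F$ have cost $O(\kappa m^\omega)$. The other values are powers of $i$ and can be applied exactly with $O(\kappa m^\omega)$ gates.*
4. *If $|z-1|\le2^{-m}$ on all inputs, the unflagged values need only $O(m)$ gates.*

*The implied constants depend only on $\omega$.*

*Proof.* Evaluate $z$ to within $2^{-m}$ and round, obtaining even integers $U$ and $V$ within $3/2$ of the real and imaginary parts of $2^{m-1}z$. In the case of item 4, simply take $U=2^{m-1}$ and $V=0$. In either case $|U|+|V|\le2^m-4$.

Among the $u\ge4$, give the first $|U|$ the value $\operatorname{sign}U$ and the next $|V|$ the value $i\operatorname{sign}V$. Give the remaining ones, which are even in number, the value $(-1)^u$. These values sum to $U+iV$.

Define real numbers $\xi,\xi'\in[-\frac34,\frac34]$ by $2(\xi+i\xi')=2^{m-1}z-U-iV$. Assign to $u=0,1,2,3$ the four values
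$$\xi\pm i\sqrt{1-\xi^2},\qquad i\Big(\xi'\pm i\sqrt{1-\xi'^2}\Big).$$
The mean of $F$ over $u$ is then exactly $z/2$, and item 1 follows as in (3.4).

The flagged component of $|+\rangle$ has norm $2\cdot2^{-m/2}$. Diagonal gates preserve this norm, and each reflection increases it by at most $4\cdot2^{-m/2}$. This gives item 2.

The square roots are Lipschitz on $[-\frac34,\frac34]$. So $b$ bits of a flagged value need only $b+m+O(1)$ bits of $z$, which gives item 3. Item 4 holds because $U$ and $V$ are then constants. ∎

### C.2 Proof of Proposition 3

We will choose a large power of two $K$, depending only on $\omega$. Put
$$m_h=\lceil\log(200K^h/\gamma)\rceil,\qquad m=m_1,\qquad D=H-\lceil\log L\rceil .$$
Take $C$ large enough that $m_h\le Ch$ for all $h\ge1$.

Let $C'$ be a further large constant. If $N<2^{C'H}$, evaluating every phase directly costs $2^{O(H)}$ gates, and we are done. Otherwise, regard the $M=N/2^H$ blocks of height $H$ as columns placed side by side. A *position* is the location of a block within a column. Since $2^H\ge L$, we can choose $C'$ so that
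$$\gamma K^{-H}M\ge100L. \tag{C.1}$$

**The recursive task.** Task $i$, for $0\le i\le D$, concerns $M_i=M/K^i$ columns of height $H-i$. Every block of positive height carries a flag bit.

- *Promise:* at each position of height $h\ge1$, at most $\gamma K^{-h}M_i$ columns are flagged.
- *Operation:* multiply by a function of cost $\kappa_i$ for every block of height 0, and by a function of cost $O(4^{\omega(h+i)})$ for every flagged block of height $h\ge1$.

Each function depends only on the registers of its block and sub-blocks. Blocks of the same height use the same function.

**Start.** Apply Lemma 5, with $m_h$ ancilla qubits, to every original block of height $h\ge1$. Item 4 applies because $|z_h-1|\le2^{-m_h}$. The ancillas, reflections and unflagged values cost $\sum_hN2^{-h}\,O(m_h)=O(N)$.

Each block is flagged with probability at most $\gamma K^{-h}/2$, and its flagged values have cost $O(2^{\omega h}h^\omega)=O(4^{\omega h})$. We are left with three calls to Task 0 or its inverse, with the trivial function at height 0.

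**From Task $i$ to Task $i+1$.**

*Step 1.* Merge each block of height 1 with its two halves, and call the result a block of height 0. Its function is the product of the two old height-0 functions and, if it was flagged, the old height-1 function. All other heights decrease by one. A position of new height $h\ge1$ now has at most $\gamma K^{-h-1}M_i$ flags.

*Step 2.* Apply Lemma 5, with $m$ ancilla qubits, to every new block of height 0. Each is flagged with probability at most $\gamma/(2K)$.

Let $\Phi$ be the product of all the resulting gates $F$ and all the flagged phases of positive height. The latter commute with the reflections. The sequence $\Phi$, reflections, $\Phi^\dagger$, reflections, $\Phi$ therefore performs Task $i$, up to a known overall sign.

*Step 3.* To apply $\Phi$, first apply the unflagged values of the gates $F$ exactly. Suppose that every position of height 0 has at most $\gamma M_i/K$ flags. For a position $I$, let $P_I$ be the set of columns in which $I$, or a position containing $I$, is flagged. These sets are nested as in Lemma 4, and
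$$|P_I|\le\gamma M_i(K^{-1}+K^{-2}+\cdots)\le2\gamma M_{i+1}.$$

Use Lemma 4 to copy the register and flag at position $I$ of each column $j\in P_I$ into column $\sigma_I(j)$ of a fresh array, initially zero. The new array has half as many columns. Because the maps extend one another, every flagged block arrives together with all its sub-blocks. No flag is lost or created, and the sizes $|P_I|$ are unchanged.

Perform this halving $\log K$ times in all. Before each halving there are at least $2M_{i+1}$ columns, so the size condition of Lemma 4 holds. At the end, a position of height $h\ge1$ has at most $\gamma K^{-h}M_{i+1}$ flags, which is the promise of Task $i+1$. Its height-0 function is the flagged value of $F$ when the flag is set, and 1 otherwise. Call Task $i+1$ and then undo the copying.

**Gate count.** By Lemma 5,
$$\kappa_{i+1}\le c'm^\omega\big(\kappa_i+O(4^{\omega(i+1)})\big),$$
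where $c'$ depends only on $\omega$. Hence $\kappa_i=O(\rho^i)$, with $\rho=\max(2c'm^\omega,\,2\cdot4^\omega)$. Since $m=\log K+O(1)$, we can choose $K\ge3\rho$.

Task $i$ has $N_i=N/(2K)^i$ blocks of height 0. Its total number of register bits $S_i$ satisfies
$$S_0=O(S),\qquad S_{i+1}\le\big(S_i+(m+1)N_i\big)/K,$$
so $S_i=O(S/K^i)$.

Every column that is routed has at least $2^{H-D}\ge\log M$ positions of height 0. The term $M\log M$ in Lemma 4 is therefore absorbed, and routing costs $O(S_i)$. One reduction costs $O(S_i+N_i\rho^i)$ gates outside its three recursive calls. Task $i$ is called $3^{i+1}$ times, so all reductions together cost
$$\sum_i3^{i+1}\,O\Big(\frac S{K^i}+\frac{N\rho^i}{(2K)^i}\Big)=O(S).$$

Task $D$ is done directly. Its heights are at most $\lceil\log L\rceil$, so each of its functions has cost $O(\rho^DL^{2\omega})$. Compute the argument of each function to $O(L)$ bits, apply it by one-qubit phase gates, and uncompute. For error $2^{-2L-4}$ per block, this takes $O(\rho^DL^{c_2})$ gates per block, where $c_2$ depends only on $\omega$.

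Over all calls, the cost of Task $D$ is
$$O(3^DN_D\,\rho^DL^{c_2})=O(N2^{-D}L^{c_2}).$$
This is $O(N)$ once $C\ge c_2+1$, because $2^D\ge L^{C-1}/2$.

The recursion makes $2^{O(H)}$ calls in sequence, and each has depth $2^{O(H)}$ outside its subcalls. This gives the depth bound.

**Error.** It remains to bound the chance that too many flags are raised. Fix a basis state of the data that satisfies the current promise. In the ideal process of Lemma 5, the fresh ancillas of different blocks are in a product state at each of the three uses. Their flags are therefore independent.

At any position, the expected number of fresh flags is at most half the permitted number, and by (C.1) the permitted number is at least $100L$. The Chernoff bound shows that it is exceeded with probability at most $e^{-16L}$. There are at most $2^{L+1}$ positions, so the component violating any of these limits has norm at most $2^{-10L}$. The ideal process preserves the data basis, so the same bound holds for superpositions of data.

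Now replace the ideal diagonal gates by their circuits one at a time, starting from the last. If $\epsilon_i$ is the error of the circuit for Task $i$ on its promised inputs, then
$$\epsilon_i\le3\big(\epsilon_{i+1}+2\cdot2^{-10L}\big).$$
The same estimate holds for the starting step.

The flag limits contribute at most $2\cdot3^{D+2}\,2^{-10L}\le2^{-L-1}$ in total. There are at most $3^{D+1}\cdot2N_D\le6\cdot2^L$ direct evaluations, and they contribute at most $2^{-L-1}$. The total error is at most $2^{-L}$. ∎
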